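\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sym}{\mathcal{S}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\med}{med}

\title{Short Proofs for Fair Rank Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fair rank aggregation asks for a consensus ranking whose top positions contain a prescribed share
of each group of candidates. Chakraborty, Das, Khan and Subramanian showed that a closest fair
ranking can be found exactly under the Kendall tau metric, and under the Ulam metric for constantly
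many groups. Their most involved theorem is a $(3-\varepsilon)$-approximation for the fair median
under the Ulam metric. We give short, self-contained proofs of these three results. For the fair
median, two inequalities about a single sum of squares replace the whole case analysis. They give
$\varepsilon=2/49$, deterministically and within the original running time. For Kendall tau, we
write down the optimal prefixes explicitly and count inversions in two ways, using no exchange
argument, matroids or Bruhat order. As a byproduct, we obtain a deterministic $1.96$-approximation
for the Ulam median without fairness constraints.
\end{abstract}

\section{Introduction}
Committees, search engines and admission offices often have to merge $n$ rankings of $d$ candidates
into one. A standard choice is a \emph{median}, a ranking whose total distance to the inputs is as
small as possible. When the candidates belong to $g$ groups, one may also require that every group
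be suitably represented near the top. Two problems then arise. \emph{Closest fair ranking} (CFR)
asks for a fair ranking nearest to one given ranking. \emph{Fair rank aggregation} (FRA) asks for
the best fair consensus of many.

Chakraborty, Das, Khan and Subramanian~\cite{CDKS} solved CFR under the Kendall tau metric for
block-fairness, and under the Ulam metric for strict-fairness with constant $g$. By the triangle
inequality, an exact CFR algorithm gives a $3$-approximation for FRA (see also~\cite{WISB}). For the
Ulam median they went below $3$. That proof splits into cases, sorts the inputs into distance
classes, buckets and clusters, tunes six parameters, and imports three statements
from~\cite{CDK21}. The resulting $\varepsilon$ is at most $2^{-30}$, as reported in~\cite{CDDY}.

\subsection{Our Contributions}
Our main contribution is a proof of the $(3-\varepsilon)$ theorem that fits on a page
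(Theorem~\ref{thm:median}). Align every input with an optimal fair median, let $p_a$ be the fraction
of inputs in which candidate $a$ is out of place, and put $Q=\sum_a p_a^2$. Making an average input
fair gives a cost per input that is at least $Q$ below three times the optimum. On the other hand,
the majority vote yields a ranking within distance $24Q$ of the optimal median. A weighted average
of the two resulting bounds eliminates $Q$.

We also give short proofs of the two exact CFR theorems (Theorems~\ref{thm:KT}
and~\ref{thm:ulam}). The second is the subroutine of the median algorithm, so no statement
of~\cite{CDKS} is assumed anywhere. The table lists what we prove. Theorem numbers for~\cite{CDKS}
refer to its arXiv version.

\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Problem & Metric & Ratio & Runtime & Here & In~\cite{CDKS}\\ \hline\hline
CFR & Kendall tau (block-fair) & exact & $\bigO(d^2)$ & Thm.~\ref{thm:KT} & Thm.~3.4\\ \hline
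CFR & Ulam (strict-fair) & exact & $\bigO(d^{g+1})$ & Thm.~\ref{thm:ulam} & Thm.~3.10\\ \hline
FRA (median) & Ulam (strict-fair) & $3-\frac{2}{49}$ & $\bigO(nd^{g+1}+d^3+n^2d\log d)$
 & Thm.~\ref{thm:median} & Thm.~4.11\\ \hline
\end{tabular}
\end{center}

\noindent The meta-algorithms of~\cite{CDKS} already have proofs of a few lines, and we do not
revisit them.

\medskip\noindent{\bf Comparison with earlier proofs.}
The ingredients of our median algorithm are known. Making several rankings fair and keeping the
best is the approach of~\cite{CDKS,WISB}. Deleting cycles from a graph of majority preferences is
due to Chakraborty, Das and Krauthgamer~\cite{CDK21}. They later simplified their analysis by
deleting triangles from the majority tournament of five inputs~\cite{CDK23}. Carmel, Das and
Nguyen~\cite{CDN} simplified it again and reached the ratio $1.968$. Lemma~\ref{lem:inputs} is a
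form of their averaging over pairs of inputs. These last three papers have no fairness constraints,
and the last two must find a good five-tuple of inputs by enumeration or sampling. Our new step is
Lemma~\ref{lem:majority}, which charges the errors of the majority of \emph{all} inputs directly to
$Q$. With it, there is no tuple to select, no threshold separating good candidates from bad ones,
and no case distinction.

For Kendall tau, the closest work is that of Ando and Yokoi~\cite{AY}, who prove a more general
theorem. They show that block-fairness defines a flag matroid, so that the greedy prefixes are
nested and dominate all others. They then apply a tableau criterion for the Bruhat order. We follow
the same outline, but each step becomes a direct calculation. Lemma~\ref{lem:dom} is an instance of
Gale's theorem on greedy bases~\cite{Gale}, proved here from scratch. Our last step is a discrete
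version of the classical argument that Kendall's coefficient is monotone in the concordance
order~\cite{Tchen,Nelsen}.

The dynamic program for the Ulam metric uses the states of~\cite{CDKS}. We present it as an
alignment of a string with an automaton, in the manner of Wagner~\cite{Wagner}.

\subsection{Other related work}
Celis, Straszak and Vishnoi~\cite{CSV} studied ranking under prefix quotas for other objectives.
For Kendall tau, Chakraborty, Das, Dey and Yan~\cite{CDDY} turn any exact CFR algorithm into a
$2.881$-approximation for the fair median. Even without fairness, the Ulam median is NP-hard to
approximate within any constant factor below $35/34$~\cite{ACC}.

\section{Preliminaries}
\paragraph*{Notations.} We write $[t]=\{1,\dots,t\}$, with $[0]=\emptyset$. A ranking
$\pi\in\sym_d$ is a sequence $\pi(1),\dots,\pi(d)$ that lists each candidate of $[d]$ once, and
$\pi([h])$ is the set of its first $h$ entries. The middle one of three numbers is denoted by
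$\med(\cdot,\cdot,\cdot)$. This function is nondecreasing in each argument.

\paragraph*{Distance measures on rankings.} The \emph{Kendall tau distance} $\K(\pi,\sigma)$ counts
the pairs of candidates that $\pi$ and $\sigma$ order differently. The \emph{Ulam distance}
$\U(\pi,\sigma)$ is $d$ minus the length of a longest common subsequence. Equivalently, it is the
least number of candidates whose deletion makes the two sequences equal. It is a metric, and it can
be computed in $\bigO(d\log d)$ time by finding a longest increasing subsequence~\cite{Fredman}.

\paragraph*{Fair rankings.} The candidates are partitioned into nonempty groups $G_1,\dots,G_g$. We
are given rationals $\alpha_i,\beta_i\in[0,1]$ for $i\in[g]$, and an integer $k\in[d]$.

\begin{definition}[Fairness~\cite{CDKS}]
A set $P$ of $h$ candidates is \emph{fair} if
$\lfloor\alpha_ih\rfloor\le|P\cap G_i|\le\lceil\beta_ih\rceil$ for all $i$. A ranking $\sigma$ is
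\emph{fair} if $\sigma([h])$ is fair for every \emph{constrained length} $h$. The constrained
lengths are:
\begin{itemize}
\item for \emph{$k$-fairness}, only $h=k$;
\item for \emph{block-fairness}, the multiples of $b$ in $\{k,\dots,d\}$, where $b$ is a given
positive integer such that all $b\alpha_i$ and $b\beta_i$ are integers;
\item for \emph{strict-fairness}, all of $k,\dots,d$.
\end{itemize}
\end{definition}

We assume throughout that a fair ranking exists. This loses nothing: if an algorithm below cannot
carry out a step, or its output is not fair, it reports that there is none.

\section{Closest Fair Ranking}
\subsection{Closest fair ranking under Kendall tau metric}

\begin{theorem}\label{thm:KT}
Given $\pi\in\sym_d$ and any number of groups, a closest block-fair ranking under $\K$ can be found
in $\bigO(d^2)$ time, and a closest $k$-fair ranking in $\bigO(d)$ time.
\end{theorem}

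Rename the candidates so that $\pi=(1,\dots,d)$, and let $h_1<\dots<h_m$ be the constrained
lengths. For a constrained length $h$ and $0\le t\le d$, put
\[
c_i(t)=|G_i\cap[t]|,\qquad
x_i(h,t)=\med\big(\lfloor\alpha_ih\rfloor,\;c_i(t),\;\lceil\beta_ih\rceil\big).
\]
Thus $x_i(h,t)$ is the number of members of $G_i$ that pass the cutoff $t$, moved into the allowed
range.

\begin{algorithm}[H]
\caption{Closest fair ranking under Kendall tau}\label{alg:KT}
\For{each constrained length $h$}{
Find $t_h\in\{0,\dots,d\}$ with $\sum_i x_i(h,t_h)=h$.\\
Let $B_h$ consist of the $x_i(h,t_h)$ smallest members of $G_i$, for every $i$.}
\Return{the ranking $\sigma$ that lists $B_{h_1},\ B_{h_2}\setminus B_{h_1},\ \dots,\
[d]\setminus B_{h_m}$, each in increasing order.}
\end{algorithm}

\begin{lemma}\label{lem:dom}
The cutoff $t_h$ exists and $B_h$ is a fair set of size $h$. For every fair set $P$ of size $h$ and
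every $0\le t\le d$,
\[
|[t]\setminus B_h|\le|[t]\setminus P|\qquad\text{and}\qquad|B_h\setminus[t]|\le|P\setminus[t]|.
\]
\end{lemma}
\begin{proof}
Write $\ell_i=\lfloor\alpha_ih\rfloor$ and $u_i=\lceil\beta_ih\rceil$. A fair set $P$ of size $h$
exists, and it satisfies
\[
x_i(h,0)=\ell_i\le|P\cap G_i|\le\min(|G_i|,u_i)=x_i(h,d).
\]
So $\sum_ix_i(h,t)$ rises from at most $h$ to at least $h$, in steps of $0$ or $1$, and $t_h$
exists. The number $x_i:=x_i(h,t_h)$ lies between $\ell_i$ and $\min(|G_i|,u_i)$, so $B_h$ is well
defined and fair.

Both claimed inequalities are equivalent to $|B_h\cap[t]|\ge|P\cap[t]|$, so it suffices to prove
any one of the three. If $t\le t_h$, then $x_i\ge\min(c_i(t),u_i)$, and hence
\[
|B_h\cap G_i\cap[t]|=\min(c_i(t),x_i)\ge\min(c_i(t),u_i)\ge|P\cap G_i\cap[t]|.
\]
If $t\ge t_h$, then $x_i\le\max(c_i(t),\ell_i)$, and hence
\[
|(B_h\cap G_i)\setminus[t]|=\max(0,x_i-c_i(t))\le\max(0,\ell_i-c_i(t))\le|(P\cap G_i)\setminus[t]|.
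\]
In either case, sum over $i$.
\end{proof}

\begin{lemma}\label{lem:nest}
Under block-fairness, $B_h\subseteq B_{h'}$ for all constrained lengths $h<h'$.
\end{lemma}
\begin{proof}
We need $x_i(h,t_h)\le x_i(h',t_{h'})$ for all $i$. If $t_h\le t_{h'}$, this holds because $\med$
is monotone. Suppose $t_{h'}<t_h$. No rounding occurs at multiples of $b$, so
\[
\frac{x_i(h',t_{h'})}{h'}=\med\Big(\alpha_i,\frac{c_i(t_{h'})}{h'},\beta_i\Big)
\le\med\Big(\alpha_i,\frac{c_i(t_h)}{h},\beta_i\Big)=\frac{x_i(h,t_h)}{h}.
\]
Both sides sum to $1$ over $i$, so they are equal for every $i$. As $h'>h$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KT}]
The sets $B_h$ are fair and nested (for $k$-fairness there is only one). So $\sigma$ is a fair
ranking with $\sigma([h])=B_h$ at each constrained length. One sweep over $t$ finds $t_h$, so the
running time is $\bigO(d)$ per constrained length.

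Set $h_0=0$ and $h_{m+1}=d$. For a ranking $\varphi$, write $\varphi_j=\varphi([h_j])$, and let
$r_\varphi(y)=\min\{j:y\in\varphi_j\}$ be the block in which $\varphi$ places candidate $y$. For
two rankings $\varphi,\psi$, let $D(\varphi,\psi)$ count the pairs $y<z$ with
$r_\varphi(y)>r_\psi(z)$. Counting first by $z$ and then by $y$ gives
\[
D(\varphi,\psi)=\sum_{z}\big|[z-1]\setminus\varphi_{r_\psi(z)}\big|
=\sum_{y}\big|\psi_{r_\varphi(y)-1}\setminus[y]\big|.
\]
By Lemma~\ref{lem:dom}, replacing a fair $\varphi$ by $\sigma$ increases no term of the first sum,
and replacing a fair $\psi$ by $\sigma$ increases no term of the second. (The sets with index $0$
or $m+1$ are the same for all rankings.) Hence, for every fair $\varphi$,
\[
\K(\pi,\sigma)=D(\sigma,\sigma)\le D(\varphi,\sigma)\le D(\varphi,\varphi)\le\K(\pi,\varphi).
\]
The two outer relations hold because $D(\varphi,\varphi)$ counts the inversions of $\varphi$
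between different blocks, and $\sigma$ has no inversion inside a block.
\end{proof}

\subsection{Closest fair ranking under Ulam metric}

\begin{theorem}\label{thm:ulam}
Given $\pi\in\sym_d$, a closest fair ranking under $\U$ can be found in $\bigO(d^{g+1})$ time, for
each of the three fairness notions.
\end{theorem}
\begin{proof}
Call an integer vector $v$ with $0\le v_i\le|G_i|$ \emph{admissible} if $h=\sum_iv_i$ is not a
constrained length, or if $\lfloor\alpha_ih\rfloor\le v_i\le\lceil\beta_ih\rceil$ for all $i$. A
ranking is fair exactly when the vector of group counts of each prefix is admissible. Form an
acyclic graph on the pairs $(j,v)$ with $0\le j\le d$ and $v$ admissible. With $e_i$ the $i$th unit
vector, it has the following arcs whenever both ends exist:
\[
\begin{array}{lll}
\text{\emph{skip}:}&(j,v)\to(j+1,v)&\text{of weight }0;\\
\text{\emph{fill}:}&(j,v)\to(j,v+e_i)&\text{of weight }0,\text{ for each }i;\\
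\text{\emph{keep}:}&(j,v)\to(j+1,v+e_i)&\text{of weight }1,\text{ where }\pi(j+1)\in G_i.
\end{array}
\]
Consider the paths from $(0,0)$ to $(d,(|G_1|,\dots,|G_g|))$.

A fair ranking $\sigma$ that shares a subsequence of length $w$ with $\pi$ gives such a path of
weight $w$. Read both rankings from left to right. Take a skip arc for each unmatched entry of
$\pi$, a fill arc for each unmatched entry of $\sigma$, and a keep arc for each matched pair.

Conversely, take such a path of weight $w$. Its fill and keep arcs assign a group to the positions
$1,\dots,d$ in turn, using group $i$ exactly $|G_i|$ times. Put $\pi(j+1)$ in the position of each
keep arc leaving $(j,v)$. These $w$ candidates are distinct and appear in the order of $\pi$. Put
the other members of each $G_i$ in the remaining positions assigned to group $i$. The group counts
of the prefixes are the vectors on the path, so this ranking is fair, and it shares a subsequence
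of length $w$ with $\pi$.

A heaviest path therefore gives a closest fair ranking. It is found in time linear in the size of
the graph. There are at most $\prod_i2|G_i|\le(2d/g)^g$ vectors $v$, so this size is
$\bigO(gd(2d/g)^g)=\bigO(d^{g+1})$.
\end{proof}

\section{Fair Rank Aggregation}
\begin{definition}[Fair median]
Given a collection $S$ of $n$ rankings, let $\cost(\sigma)=\frac1n\sum_{\pi\in S}\U(\pi,\sigma)$. A
\emph{fair median} of $S$ is a fair ranking of minimum cost.
\end{definition}
This is the case $q=1$ of the $q$-mean objective of~\cite{CDKS}, divided by $n$.

\subsection{A ratio below 3 for Ulam}

\begin{theorem}\label{thm:median}
For any number $g\ge1$ of groups, a deterministic algorithm finds a $(3-\frac2{49})$-approximate
strict-fair median under the Ulam metric in time $\bigO(nd^{g+1}+d^3+n^2d\log d)$.
\end{theorem}
Since $g\ge1$, this is within the time bound $\bigO(nd^{g+2}+n^2d\log d)$ of~\cite{CDKS}.

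\paragraph*{Description of the algorithm.} We build one extra ranking $\tau$ from the pairwise
majority votes, make each of the $n+1$ rankings fair, and keep the best. Step~3 is possible because
a tournament with no directed triangle is transitive.

\begin{algorithm}[H]
\caption{Fair median under Ulam}\label{alg:median}
Form a tournament $T$ on $[d]$: orient each pair as $y\to z$ so that at least $n/2$ inputs rank $y$
before $z$, breaking ties arbitrarily.\\
While a directed triangle remains, delete its three vertices.\\
Let $\tau$ list the surviving vertices in the order given by $T$, followed by the deleted ones in
any order.\\
For each $\varphi\in S\cup\{\tau\}$, compute a closest fair ranking $\hat\varphi$ by
Theorem~\ref{thm:ulam}.\\
\Return{a ranking $\bar\sigma$ of least cost among the $\hat\varphi$.}
\end{algorithm}

\paragraph*{Running time analysis.} Step~1 takes $\bigO(nd^2)$ time. Deleting vertices creates no
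triangle, so one pass over the $\bigO(d^3)$ triples performs Step~2. Step~3 takes $\bigO(d^2)$ time
and Step~4 takes $\bigO(nd^{g+1})$. Step~5 computes $n(n+1)$ distances, in $\bigO(n^2d\log d)$
time.

\paragraph*{Showing the approximation guarantee.} Fix a fair median $\sigma^*$ and let
$\mu=\cost(\sigma^*)$. For each $\pi\in S$, fix a set $I_\pi$ of $\U(\pi,\sigma^*)$ candidates
outside which $\pi$ and $\sigma^*$ agree. Let $p_a$ be the fraction of inputs $\pi$ with
$a\in I_\pi$. Then $\sum_ap_a=\mu$, and we define
\[
Q=\sum_{a\in[d]}p_a^2 .
\]

\begin{lemma}\label{lem:inputs}
$\frac1n\sum_{\pi\in S}\cost(\pi)\le2\mu-Q$.
\end{lemma}
\begin{proof}
Two inputs $\pi,\pi'$ both agree with $\sigma^*$ outside $I_\pi\cup I_{\pi'}$, so
$\U(\pi,\pi')\le|I_\pi\cup I_{\pi'}|$. Average this over all $n^2$ ordered pairs. Candidate $a$
lies in the union for a fraction $2p_a-p_a^2$ of them.
\end{proof}

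\begin{lemma}\label{lem:majority}
$\U(\tau,\sigma^*)\le24Q$.
\end{lemma}
\begin{proof}
Call an arc $y\to z$ of $T$ \emph{wrong} if $\sigma^*$ ranks $z$ before $y$. At least half of the
inputs then disagree with $\sigma^*$ on this pair, and each such input $\pi$ has $y$ or $z$ in
$I_\pi$. So $p_y+p_z\ge\frac12$, which gives $p_y^2+p_z^2\ge\frac18$.

Every triangle deleted in Step~2 contains a wrong arc, since $\sigma^*$ is a linear order. For the
analysis, continue after Step~2 by deleting both ends of a wrong arc for as long as one remains.
The deleted triangles and pairs are disjoint, and each contributes at least $\frac18$ to $Q$. Hence
there are at most $8Q$ of them, and they contain at most $24Q$ candidates. On all other candidates,
$\tau$ agrees with $T$ and $T$ agrees with $\sigma^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:median}]
Since $\sigma^*$ is fair, $\U(\varphi,\hat\varphi)\le\U(\varphi,\sigma^*)$. By the triangle
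inequality, every $\varphi\in S\cup\{\tau\}$ therefore satisfies
\[
\cost(\bar\sigma)\le\cost(\hat\varphi)\le\cost(\varphi)+\U(\varphi,\sigma^*).
\]
Averaging over $\varphi\in S$ and using Lemma~\ref{lem:inputs}, we get
\begin{equation}\label{eq:one}
\cost(\bar\sigma)\le3\mu-Q.
\end{equation}
Taking $\varphi=\tau$, and using $\cost(\tau)\le\mu+\U(\tau,\sigma^*)$ and
Lemma~\ref{lem:majority}, we get
\begin{equation}\label{eq:two}
\cost(\bar\sigma)\le\mu+48Q.
\end{equation}
Adding $48$ times~\eqref{eq:one} to~\eqref{eq:two} gives $49\cost(\bar\sigma)\le145\mu$, and
$\frac{145}{49}=3-\frac2{49}$.
\end{proof}

\paragraph*{Applications of the proof.} The analysis never looks at the definition of fairness. So
the ratio $3-\frac2{49}$ holds for any nonempty family of permitted rankings in which a closest
member under $\U$ can be computed. This includes $k$-fairness and block-fairness. If every ranking
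is permitted, Step~4 is unnecessary and the ratio improves.

\begin{corollary}\label{cor:free}
Without fairness constraints, a $1.96$-approximate Ulam median can be found deterministically in
time $\bigO(nd^2+d^3+n^2d\log d)$.
\end{corollary}
\begin{proof}
Let $\sigma^*$ be an unconstrained median, and return the cheapest member of $S\cup\{\tau\}$. By
Lemmas~\ref{lem:inputs} and~\ref{lem:majority}, its cost is at most
\[
\min(2\mu-Q,\ \mu+24Q)\le\tfrac{24}{25}(2\mu-Q)+\tfrac1{25}(\mu+24Q)=1.96\,\mu.\qedhere
\]
\end{proof}
The best earlier ratio we know of is the $1.968$ of~\cite{CDN}. That algorithm is randomized, and
it also handles weighted candidates, which we do not consider.

\section{Conclusion}
The $(3-\varepsilon)$-approximation of~\cite{CDKS} follows from one longest-path computation per
ranking and two bounds in terms of $Q$. Their Kendall tau theorem follows from an explicit formula
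for the optimal prefixes and one double count. We have not optimized the constant in
Lemma~\ref{lem:majority}, and any improvement there lowers the ratios in both
Theorem~\ref{thm:median} and Corollary~\ref{cor:free}. Our arguments do not settle whether a
closest strict-fair ranking can be found in polynomial time when $g$ is unbounded, under either
metric.

\begin{thebibliography}{CDKS23}\small

\bibitem[ACC$^+$26]{ACC} S.~R. Azgor, D.~Chakraborty, L.~V. Cuong, D.~Das, M.~Habib, and
T.~L. Nguyen. Ulam rank aggregation is hard to approximate for four rankings. arXiv:2609.05874,
2026.

\bibitem[AY26]{AY} S.~Ando and Y.~Yokoi. Ranking and rank aggregation with matroid prefix
constraints. arXiv:2607.07153, 2026.

\bibitem[CDDY25]{CDDY} D.~Chakraborty, H.~Das, S.~Dey, and A.~H.~Y. Yan. Improved rank aggregation
under fairness constraint. arXiv:2505.10006, 2025.

\bibitem[CDK21]{CDK21} D.~Chakraborty, D.~Das, and R.~Krauthgamer. Approximating the median under
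the Ulam metric. In \emph{SODA}, 2021.

\bibitem[CDK23]{CDK23} D.~Chakraborty, D.~Das, and R.~Krauthgamer. Clustering permutations: New
techniques with streaming applications. In \emph{ITCS}, 2023. arXiv:2212.01821.

\bibitem[CDKS23]{CDKS} D.~Chakraborty, S.~Das, A.~Khan, and A.~Subramanian. Fair rank aggregation.
arXiv:2308.10499, 2023. Preliminary version in \emph{NeurIPS}, 2022.

\bibitem[CDN26]{CDN} A.~Carmel, D.~Das, and T.-L. Nguyen. A scalable and unified framework to
weighted rank aggregation. arXiv:2605.09653, 2026.

\bibitem[CSV18]{CSV} L.~E. Celis, D.~Straszak, and N.~K. Vishnoi. Ranking with fairness
constraints. In \emph{ICALP}, 2018.

\bibitem[Fre75]{Fredman} M.~L. Fredman. On computing the length of longest increasing
subsequences. \emph{Discrete Mathematics}, 11:29--35, 1975.

\bibitem[Gal68]{Gale} D.~Gale. Optimal assignments in an ordered set: An application of matroid
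theory. \emph{Journal of Combinatorial Theory}, 4:176--180, 1968.

\bibitem[Nel06]{Nelsen} R.~B. Nelsen. \emph{An Introduction to Copulas}, Chapter~5. Springer,
second edition, 2006.

\bibitem[Tch80]{Tchen} A.~H. Tchen. Inequalities for distributions with given marginals.
\emph{Annals of Probability}, 8:814--827, 1980.

\bibitem[Wag74]{Wagner} R.~A. Wagner. Order-$n$ correction for regular languages.
\emph{Communications of the ACM}, 17:265--268, 1974.

\bibitem[WISB22]{WISB} D.~Wei, M.~M. Islam, B.~Schieber, and S.~Basu~Roy. Rank aggregation with
proportionate fairness. In \emph{SIGMOD}, 2022.

\end{thebibliography}
\end{document}
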